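\documentclass{article}
\usepackage{stmaryrd}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

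\begin{document}
\title{Pseudo-nullity of fine Selmer groups over generic admissible extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent We prove a generic form of the pseudo-nullity conjecture of Coates and Sujatha. Assume $\mu=0$ for the base field and for the constituents of the residual representation. We show that for almost all characters of order $p$ of a high cyclotomic layer that ramify at one auxiliary prime, the dual fine Selmer group of an abelian variety is pseudo-null over the uniform admissible extensions that contain the field of the character and have no further ramification. For a general Galois representation, the only obstruction is its totally odd part. Over totally real fields, under a local condition, we compute the rank and the $\pi$-primary submodule. Unconditionally, for every elliptic curve over $\Q$ and all large $p$, the conjecture holds over infinitely many of the CM extensions for which Hachimori and Sharifi showed that its class group analogue fails.
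\end{abstract}

\section{Introduction}

In all that follows, $p$ is an odd prime and $F$ is a number field. Let $F^{\cyc}$ be its cyclotomic $\Zp$-extension, with layers $F_m$ of degree $p^m$ over $F$. A Galois extension $F_\infty$ of $F_m$ is \textit{strongly admissible} if it contains $F^{\cyc}$, only finitely many primes ramify in it, and $G=\Gal(F_\infty/F_m)$ is a torsion-free pro-$p$ $p$-adic Lie group. We put $H=\Gal(F_\infty/F^{\cyc})$.

Coates and Sujatha \cite{CS} made two conjectures on the dual fine Selmer group $Y(E/\,\cdot\,)$ of an elliptic curve $E$. Conjecture A, the analogue of Iwasawa's $\mu$-conjecture, says that $Y(E/F^{\cyc})$ is finitely generated over $\Zp$. For curves over $\Q$, Geng and Zhai \cite{GZ} have recently proved it for all but finitely many $p$. Conjecture B takes Conjecture A as a hypothesis, and predicts that $Y(E/F_\infty)$ is pseudo-null over $\Zp\ps{G}$ whenever $\dim G>1$.

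The class group analogue of Conjecture B is false. Let $X(F_\infty)$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $F_\infty$ that is totally split above $p$. Hachimori and Sharifi \cite{HS} found CM extensions for which $X(F_\infty)$ has positive $\Zp\ps{H}$-rank. Kataoka \cite{Ka} has since shown that pseudo-nullity is rare for the unramified Iwasawa modules of CM extensions. The evidence for Conjecture B, as far as we know, consists of criteria and of examples which satisfy them (see \cite{CS,Oc,LimPS,LP,KNS}), together with theorems that carry pseudo-nullity from one representation to another.

Theorems of the last kind were proved by Jha \cite{Jh} for Hida families and by Lim and Sujatha \cite{LS} for congruent representations (see also \cite{KM}). The paper \cite{LS} is our starting point. It asks for which Galois representations pseudo-nullity holds (Question B there). It also shows that the behaviour under congruences is governed by the $\pi$-primary submodule of the dual fine Selmer group as an $\Op\ps{H}$-module, where $\Op$ is the coefficient ring and $\pi$ a uniformizer. No prediction for the structure of this submodule was available.

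We treat both problems for generic extensions. Let $A$ be a discrete Galois representation unramified outside $S$. Assume the analogue of Conjecture A for the trivial module and for the constituents of $A[\pi]$. Consider the characters $\al$ of order $p$ of $F_m$ that ramify at exactly one prime $\q$ outside $S$, with $\q$ inert in $F^{\cyc}$. Our main result (Theorem \ref{main}) applies to all such $\al$ outside a set of density at most $Cp^{-p^m/C}$. It concerns \textit{every} strongly admissible $F_\infty$ unramified outside $S\cup\{\q\}$ for which $\al|_H$ factors through a uniform quotient of $H$. For $p\geq5$ there is no restriction on the Lie algebra. Let $A^-$ be the largest totally odd submodule of $A$; it is zero unless $F$ is totally real. The theorem says that the dual fine Selmer group of $A/A^-$ is pseudo-null and has trivial $\mu_{\Op\ps{H}}$-invariant. Since $A^-$ is finite for abelian varieties, Conjecture B follows for them over all these extensions (Corollary \ref{abelian}). No hypothesis is made on the Mordell--Weil rank, the class group, the reduction at $p$ or the Galois image.

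We then compute the contribution of $A^-$. Under a local condition, this gives the $\Op\ps{H}$-rank of the dual fine Selmer group and the elementary representation of its $\pi$-primary submodule (Theorem \ref{formula}). For every elliptic curve over $\Q$ and all but finitely many $p$, we obtain CM extensions over which $X$ has arbitrarily large rank while Conjecture B holds (Theorem \ref{CM}). We also find that the $\mu_{\Zp\ps{H}}$-invariant of a pseudo-null $Y(E/F_\infty)$ can be arbitrarily large (Proposition \ref{eleven}).

These results fall short of the full conjecture. The layer $F_m$ must be high, and $\q$ is chosen after $A$. In particular, they do not cover the extension $F(E[p^\infty])$ itself.

Several ideas in the proof have precedents. Cup products and Massey products were used to prove pseudo-nullity over Kummer extensions by Sharifi \cite{Sh1,Sh2}. That a tower can be controlled from its first layer is the principle of Fukuda's theorem \cite{Fu}, extended in \cite{LOXZ,MY}. We count characters by the governing field of Gras and Munnier \cite{GM}. The computation for $A^-$ is a form of Kida's formula, close to the one in \cite{HS}. The new step is the following. As $m$ grows, the fine Selmer groups modulo $p$ stay bounded, while the supply of dual global classes grows like $p^m$, except for totally odd modules. A Selmer class which persists to second order along $\al$ yields a class ramified at $\q$ with values in a non-split extension. By reciprocity, such a class imposes on the order of $p^m$ conditions on the Frobenius of $\q$.

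Section \ref{algebra} contains a criterion for an Iwasawa module to be torsion. Section \ref{primes} carries out the Chebotarev argument, and Section \ref{fine} proves the main theorem. Totally real and CM fields are treated in Section \ref{compare}. Section \ref{remarks} discusses the curves of conductor $11$.

\section{Algebraic preliminaries}\label{algebra}

Let $\Op$ be the ring of integers in a finite extension of $\Qp$, with uniformizer $\pi$ and residue field $k$. Let $H$ be a torsion-free pro-$p$ $p$-adic Lie group. We use ranks, $\mu$-invariants and elementary representations as in \cite[\S2]{LS}. If $M$ is a finitely generated $\Op\ps{H}$-module and its $\pi$-primary submodule $M(\pi)$ has elementary representation $\bigoplus_j\Op\ps{H}/\pi^{a_j}$, then
\begin{equation}\label{mu}
\mu_{\Op\ps{H}}(M/\pi^i)=i\rank_{\Op\ps{H}}M+\sum_j\min(i,a_j)\qquad(i\geq1)
\end{equation}
(see \cite[\S2.4]{LimCMu}). So the numbers on the left determine the rank and the $a_j$.

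Call $M$ \textit{negligible} if it is finitely generated and torsion with $\mu_{\Op\ps{H}}(M)=0$. By \eqref{mu}, a finitely generated $M$ is negligible exactly when $M/\pi$ is torsion over $k\ps{H}$. Subquotients and extensions of negligible modules are negligible. Hence a map with negligible kernel and cokernel preserves the numbers \eqref{mu}.

If $G/H\cong\Zp$, an $\Op\ps{G}$-module that is finitely generated over $\Op\ps{H}$ is pseudo-null if and only if it is $\Op\ps{H}$-torsion \cite{V03}. We shall detect torsion modules with the following lemma. For uniform groups, see \cite{DSMS}.

\begin{lem}\label{first layer}
Let $\al:H\to\Fp$ be a surjection which factors through a uniform quotient $\bar H$ of $H$. If $p=3$, suppose that $\bar H$ is abelian. Put $H'=\ker\al$ and take $\sigma\in H\setminus H'$. If $M$ is a finitely generated $k\ps{H}$-module with $(\sigma-1)^2M_{H'}=0$, then $M$ is torsion.
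\end{lem}

\begin{proof}
Choose a minimal generating set $h_1,\dots,h_e$ of $\bar H$ such that $h_1$ is the image of $\sigma$ and $\al(h_i)=0$ for $i\geq2$. Put $b_i=h_i-1$. Give $b_1$ weight $3$ and the other $b_i$ weight $7$. Let $\Omega_n\subseteq k\ps{\bar H}$ be the closed span of the words in the $b_i$ of weight at least $n$. This is a multiplicative filtration by two-sided ideals, and $\Omega_3$ is the augmentation ideal.

For each $n$, the elements $h$ with $h-1\in\Omega_n$ form a closed subgroup. For $n=3p$ it contains all $p$-th powers, and hence the Frattini subgroup of $\bar H$. So $b_ib_j-b_jb_i\in\Omega_{3p}$. Either $3p>14$ or $\bar H$ is abelian, so the associated graded ring is commutative. Moreover $h-1\in\Omega_7$ whenever $\al(h)=0$.

Let $U$ be the inverse image of $\bar H^{p^j}$ in $H$, which has index $p^{je}$. Suppose that $M$ has $s$ generators, and filter the finite module $M_U$ by the $\Omega_nM_U$. The hypothesis gives $b_1^2M_U\subseteq\Omega_7M_U$. The graded module is therefore generated by $s$ elements of degree zero, and is killed by the symbols of $b_1^2$ and of all $b_i^{p^j}$. By Nakayama's lemma,
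\[
p^{je}\rank_{k\ps{H}}M=\rank_{k\ps{U}}M\leq\dim_kM_U\leq2s\,p^{j(e-1)}.
\]
Now let $j\to\infty$.
\end{proof}

\section{Auxiliary primes}\label{primes}

Let $S$ be a finite set of primes of $F$ containing the infinite primes and those above $p$. We use the same letter for the primes above $S$ in an extension. Let $L=F_m$, and let $S'\supseteq S$ be a finite set of primes of $L$. Write $L_{S'}$ for the maximal extension of $L$ unramified outside $S'$, and $G_{S'}(\cL)=\Gal(L_{S'}/\cL)$ for $L\subseteq\cL\subseteq L_{S'}$. For a discrete $p$-primary $G_{S'}(L)$-module $M$, put
\[
J^i_v(M/\cL)=\varinjlim_{L'}\bigoplus_{w|v}H^i(L'_w,M),
\]
where $L'$ runs over the finite subextensions of $\cL/L$. The fine Selmer group is
\[
R(M/\cL)=\ker\Big(H^1(G_{S'}(\cL),M)\lra\bigoplus_{v\in S'}J^1_v(M/\cL)\Big),
\]
and $Y(M/\cL)$ is its Pontryagin dual. Neither depends on $S'$ when $\cL\supseteq F^{\cyc}$. If $M$ is finite and killed by $p$, we put $M^*=\Hom(M,\mu_p)$.

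We need a variant which has exact descent. Let $H^i_p(M)$ be the cohomology of
\[
\mathrm{Cone}\Big(C^\bullet(G_{S'}(L),M)\lra\bigoplus_{v|p}C^\bullet(L_v,M)\Big)[-1].
\]
Then $H^0_p=0$, so $H^1_p$ is left exact. An element of $H^1_p(M)$ is a pair $(c,(m_v)_{v|p})$, where $c$ is a cocycle whose restriction at $v$ is the coboundary $dm_v$, taken modulo the pairs $(dx,(x)_v)$ with $x\in M$.

For $\cL/L$ Galois, put $H^i_p(\cL,M)=H^i_p\big(C(\Gal(\cL/L),M)\big)$, where $C(\,\cdot\,,M)$ denotes continuous functions. The group $\Gal(\cL/L)$ acts by translation. Shapiro's lemma gives an exact sequence
\begin{equation}\label{long}
\begin{split}
0&\to H^0(\cL,M)\to\bigoplus_{v|p}J^0_v(M/\cL)\to H^1_p(\cL,M)\to H^1(G_{S'}(\cL),M)\\
&\to\bigoplus_{v|p}J^1_v(M/\cL)\to H^2_p(\cL,M)\to H^2(G_{S'}(\cL),M).
\end{split}
\end{equation}
In particular $R(M/\cL)$ is a subquotient of $H^1_p(\cL,M)$. If $U$ is a closed normal subgroup of $\Gal(\cL/L)$ and $M$ is an $\Op$-module, left exactness gives
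\begin{equation}\label{descent}
H^1_p(\cL,M)^U=H^1_p(\cL^U,M),\qquad H^1_p(\cL,M)[\pi^i]=H^1_p(\cL,M[\pi^i]).
\end{equation}

Let $M$ be a $p$-primary $G_S(F)$-module. If $F$ is totally real, let $M^-$ be the submodule on which every complex conjugation acts as $-1$. Otherwise put $M^-=0$. Since $(c+1)^2=2(c+1)$ for an involution $c$, we have $(M/M^-)^-=0$.

\medskip
For the rest of this section, fix a finite $\Fp[G_S(F)]$-module $N$ such that
\begin{enumerate}
\item[(i)] $N^-=0$;
\item[(ii)] $R(N_0/F^{\cyc})$ is finite for every composition factor $N_0$ of $N\oplus\Fp$.
\end{enumerate}
Choose $m_0$ so that the primes above $p$ are totally ramified in $F^{\cyc}/F_{m_0}$, and so that the image of $G_S(F_m)$ in $\mathrm{Aut}(N)$ is constant for $m\geq m_0$. We take $L=F_m$ with $m\geq m_0$, and put $\delta=p^{m-m_0}$.

An $\Fp[G_S(L)]$-module is \textit{of type $N$} if it has a finite filtration whose graded pieces are isomorphic to $N$ or to $\Fp$. The word \textit{bounded}, and the symbol $O(\,\cdot\,)$, refer to bounds that depend only on $F$, $S$, $N$ and the bounds in the hypotheses. They never depend on $m$.

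\begin{lem}\label{bounds}
Let $M$ be of type $N$ and of bounded dimension.
\begin{enumerate}
\item[$(a)$] For every subquotient $M'$ of $M$, the space $H^2(G_S(L),M'^*)$ has bounded dimension, and so does the kernel of $H^1(G_S(L),M')\to\bigoplus_{v|p}H^1(L_v,M')$.
\item[$(b)$] For every simple submodule $M_0$ of $M$, we have $\dim H^1(G_S(L),M_0^*)\geq\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of finite primes of $L$ in $S$ is bounded. So are the dimensions of the local groups $H^2$, and of the local groups $H^1$ away from $p$.

For $N_0$ as in (ii), the kernel of $R(N_0/L)\to R(N_0/F^{\cyc})$ has dimension at most $\dim N_0$. Thus $R(N_0/L)$ is bounded, and so is $H^2(G_S(L),N_0^*)$ by Poitou--Tate duality \cite[\S8.6]{NSW}. By Clifford's theorem, each composition factor of $M'$ is a direct summand of the restriction of some $N_0$ to $L$. Hence $H^2(G_S(L),M'^*)$ is bounded. By duality again $R(M'/L)$ is bounded, and (a) follows.

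Tate's Euler characteristic formula gives
\[
\dim H^1(G_S(L),M_0^*)\geq\sum_{v|\infty}\dim H^0(L_v,M_0).
\]
The module $M_0$ is isomorphic to $\Fp$ or to a submodule of $N$, and such a submodule is stable under $G_S(F_{m_0})$. By (i), there is an infinite prime of $F_{m_0}$ whose decomposition group fixes a nonzero vector of $M_0$. There are $\delta$ primes of $L$ above it.
\end{proof}

Let $\cX$ be the set of characters $\al:\Gal(\bar L/L)\to\Fp$ that ramify at exactly one prime $\q_\al$ outside $S$. Densities in $\cX$ are natural densities, with $\al$ ordered by the norm of $\q_\al$. The \textit{local type} of $\al$ is its image in $\bigoplus_{v\in S}H^1(L_v,\Fp)$. Write $\cX_\beta$ for the set of characters of local type $\beta$. Put
\[
\mathcal U=H^1(G_S(L),\mu_p)\subseteq L^\times/L^{\times p},\qquad D=L(\mu_p,\mathcal U^{1/p}).
\]
Then $\Gal(D/L(\mu_p))=\Hom(\mathcal U,\mu_p)$, and conjugation acts on this group by the mod $p$ cyclotomic character $\omega$.

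\begin{lem}\label{count}
For each $\beta$ there is a class function $f_\beta\geq0$ on $\Gal(D/L)$, supported on $\Gal(D/L(\mu_p))$, such that exactly $f_\beta(\mathrm{Frob}_\q)$ characters $\al\in\cX_\beta$ have $\q_\al=\q$. The sets $\cX_\beta$ all have the same density. The characters with $\q_\al$ inert in $F^{\cyc}$ have density $1-1/p$.
\end{lem}

\begin{proof}
Only primes $\q$ which split in $L(\mu_p)$ occur. Let $\lambda_\beta:\mathcal U\to\Fp$ be the sum of the local pairings with $\beta$. There are $p-1$ possible nonzero restrictions of $\al$ to inertia at $\q$. Under the local pairing they give the functionals $\iota\circ\mathrm{Frob}_\q$ on $\mathcal U$, where $\iota$ runs over the isomorphisms $\mu_p\cong\Fp$. By Poitou--Tate duality,
\[
f_\beta(g)=|R(\Fp/L)|\cdot\#\{\iota:\iota\circ g=-\lambda_\beta\}.
\]
The mean of $f_\beta$ is positive and independent of $\beta$. So the Chebotarev density theorem gives the second assertion.

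If $F_{m+1}\not\subseteq D$, the last assertion also follows from Chebotarev's theorem. If $F_{m+1}\subseteq D$, the conjugation action forces $\mu_p\subseteq L$. Then $F_{m+1}=L(\zeta^{1/p})$ for a root of unity $\zeta$, and $\q_\al$ is inert exactly when $\lambda_\beta(\zeta)\neq0$. As $\zeta$ is not a $p$-th power at the primes above $p$, this holds for a proportion $1-1/p$ of the $\beta$.
\end{proof}

From now on $S'=S\cup\{\q_\al\}$.

\begin{prop}\label{forcing}
Fix a local type $\beta$. Let $M$ be of type $N$ and of bounded dimension. For $v|p$, let $W_v\subseteq H^1(L_v,M)$ be a subspace of bounded dimension. Then the following holds for all $\al\in\cX_\beta$ outside a set of relative upper density $O(p^{-\delta})$: every cocycle $w:G_{S'}(L)\to M$ whose class at each $v|p$ lies in $W_v$ maps the inertia groups at $\q_\al$ into $H^0(L,M)$.
\end{prop}

\begin{proof}
Let $\cY\subseteq H^1(G_S(L),M^*)$ consist of the classes which are orthogonal to $W_v$ for $v|p$ and vanish at the other primes of $S$. It has bounded codimension. Represent its elements linearly by cocycles.

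Suppose that the conclusion fails for $\al$. Choose a decomposition group at $\q=\q_\al$, a Frobenius element $g$ in it, and an inertia element $\tau$ with $n=w(\tau)\notin H^0(L,M)$. As the norm of $\q$ is $1$ modulo $p$, the element $g$ fixes $n$ and acts trivially on $\mu_p$. Let $y\in\cY$. By global reciprocity, the local pairing of $w$ and $y$ at $\q$ vanishes. Locally at $\q$, the class $y$ is unramified, and $w$ differs by an unramified class from $\psi n$ for a ramified character $\psi$. Hence
\begin{equation}\label{vanish}
\langle n,y(g)\rangle=0\qquad\text{for all }y\in\cY,
\end{equation}
where $\langle\ ,\ \rangle:M\times M^*\to\mu_p$ is written additively.

Put $L'=L(M,\mu_p)$ and $P=G_S(L'D)$. The function $f_\beta$ is constant on cosets of $P$, and $M$ has a bounded number of elements. By Chebotarev's theorem, it therefore suffices to fix $n\notin H^0(L,M)$ and a coset $Pg_0$, and to show that \eqref{vanish} holds on a proportion $O(p^{-\delta})$ of that coset. For $u\in P$ we have $y(ug_0)=y(u)+y(g_0)$, and $y|_P$ is a homomorphism. So this proportion is at most $|\cY/\cY_n|^{-1}$, where
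\[
\cY_n=\{y\in\cY:\langle n,y(P)\rangle=0\}.
\]

Let $M'$ be the submodule generated by $n$. Let $M''=IM'$, where $I$ is the augmentation ideal of $\Fp[G_S(L)]$. Since $n$ is not invariant, $M''$ contains a simple submodule $M_0$.

Take $y\in\cY_n$. The subgroup $y(P)$ of $M^*$ is Galois stable, so it annihilates $M'$. The image of $y$ in $H^1(G_S(L),M'^*)$ therefore restricts on $G_S(L')$ to an equivariant homomorphism which factors through $\Gal(L'D/L')$. Conjugation acts on that group by $\omega$. So the values of the homomorphism are $\omega$-eigenvectors in $\Hom(M',\mu_p)$, and these annihilate $M''$. It follows that $\cY_n$ maps into the subspace $H^1(\Gal(L'/L),M_0^*)$ of $H^1(G_S(L),M_0^*)$. This subspace has bounded dimension.

On the other hand, the cokernel of $H^1(G_S(L),M^*)\to H^1(G_S(L),M_0^*)$ embeds in $H^2(G_S(L),(M/M_0)^*)$. By Lemma \ref{bounds}, the image of $\cY$ has dimension at least $\delta-O(1)$. Thus $\dim\cY/\cY_n\geq\delta-O(1)$.
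\end{proof}

For $\al\in\cX$ and $1\leq j\leq3$, let $M_j=M[t]/(t^j)$, with $g$ acting by $(1+t)^{\al(g)}g$. This is well defined since $p\geq3$, and $M_1=M$.

\begin{prop}\label{second order}
Let $M$ be of type $N$ and of bounded dimension. The following hold for all $\al\in\cX$ outside a set of upper density $O(p^{-\delta})$.
\begin{enumerate}
\item[$(a)$] For each $v|p$, the restriction $\al_v$ is nontrivial on $\Gal(\bar L_v/L_v(M))$.
\item[$(b)$] Reduction modulo $t$ induces the zero map $H^1_p(M_3)\to H^1_p(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $H^1(L_v,\Fp)$ has dimension at least $[L_v:\Qp]\geq\delta$, and a bounded number of its elements factor through $\Gal(L_v(M)/L_v)$. So (a) follows from Lemma \ref{count}.

Fix a local type $\beta$ satisfying (a). Then
\begin{equation}\label{inj}
H^0(L_v,M)\lra H^1(L_v,M),\quad n\longmapsto\al_vn,\qquad\text{is injective for }v|p.
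\end{equation}
Let $\partial$ be the connecting map of $0\to M_2\xrightarrow{t}M_3\to M\to0$. It sends an invariant vector $n$ to the cocycle $g\mapsto t^{-1}((1+t)^{\al(g)}-1)n$, whose constant term is $\al n$. Put $B_v=\partial H^0(L_v,M)\subseteq H^1(L_v,M_2)$. This depends only on $\beta$. We claim that the following holds for $\al\in\cX_\beta$ outside a set of relative upper density $O(p^{-\delta})$.

\begin{quote}
$(*)$ If $z=z_0+z_1t:G_{S'}(L)\to M_2$ is a cocycle whose class at each $v|p$ lies in $B_v$, then $z_0$ is cohomologous to $\al n$ for some $n\in H^0(L,M)$.
\end{quote}

Apply Proposition \ref{forcing} to $M$ with $W_v=\beta_vH^0(L_v,M)$. Outside its exceptional set, $z_0$ agrees on inertia at $\q_\al$ with $\al n$ for some $n\in H^0(L,M)$. After subtracting $\partial n$ from $z$, we may suppose that the class of $z_0$ lies in
\[
\mathcal R=\{b\in H^1(G_S(L),M):b_v\in\beta_vH^0(L_v,M)\text{ for all }v|p\}.
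\]
We must show that this class is zero. The set $\mathcal R$ depends only on $\beta$, and has a bounded number of elements by Lemma \ref{bounds}(a). Fix a cocycle in each of its classes. After changing $z$ by a coboundary, $z_0$ is one of these cocycles, say $b$. It is enough to bound the exceptional set for each $b$ separately.

Let $M_b=M\oplus\Fp e$ be the extension with $ge=e+b(g)$. It is of type $N$. The cocycle identity for $z$ reads
\[
z_1(gh)=z_1(g)+gz_1(h)+\al(g)\,gb(h).
\]
Therefore $w'=\al b-z_1$ satisfies $w'(gh)=w'(g)+gw'(h)+\al(h)b(g)$. This says that
\[
w=w'+\al e:G_{S'}(L)\lra M_b
\]
is a cocycle.

We check that the local classes of $w$ lie in spaces fixed in advance. Two local cocycles at $v|p$ with constant term $b$ and with classes in $B_v$ differ by $tu$, where the class of $u$ lies in the inverse image of $B_v$ under $t:H^1(L_v,M)\to H^1(L_v,M_2)$. That inverse image has dimension at most $2\dim M$. Hence the class of $w$ at $v$ lies in a subspace of $H^1(L_v,M_b)$ which has dimension at most $2\dim M+1$ and depends only on $\beta$ and $b$.

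Apply Proposition \ref{forcing} to $M_b$ and these subspaces. Outside its exceptional set, $w(\tau)$ is invariant for every $\tau$ in inertia at $\q_\al$. If $\al(\tau)\neq0$, then $w(\tau)\notin M$. So $M_b$ splits, and $b$ is a coboundary. This proves $(*)$.

Now assume $(*)$, and let $(c,(m_v))$ represent an element of $H^1_p(M_3)$. By $(*)$ applied to $c$ modulo $t^2$, the constant term of $c$ is cohomologous to some $\al n$. It is trivial at the primes above $p$, so $n=0$ by \eqref{inj}. After changing the representative we have $c=tz$, with $z$ a cocycle in $M_2$.

The reduction $n_v$ of $m_v$ modulo $t$ then lies in $H^0(L_v,M)$, and the class of $z$ at $v$ is $\partial n_v$. By $(*)$ again, $z_0$ is cohomologous to $\al n'$ with $n'\in H^0(L,M)$. By \eqref{inj}, $n_v=n'$ for all $v|p$. So the image of our element in $H^1_p(M)$ is $(dn',(n')_v)$, which is zero.
\end{proof}

\section{Fine Selmer groups}\label{fine}

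Let $A$ be a cofinitely generated $\Op$-module with a continuous $\Op$-linear action of $G_S(F)$. We use Conjecture A in the following form.

\medskip\noindent\textbf{Hypothesis (A).} \textit{The group $R(N_0/F^{\cyc})$ is finite for every composition factor $N_0$ of $A[\pi]\oplus\Fp$.}

\medskip
This follows from Iwasawa's $\mu$-conjecture for $F(A[\pi])$. By the Ferrero--Washington theorem \cite{FW}, it holds when $F=\Q$ and the composition factors are characters. If $A[\pi]$ is irreducible, it follows from Conjecture A for $A$ and the $\mu$-conjecture for $F$.

Let $\cX_m$ be the set of characters $\al:\Gal(\bar F/F_m)\to\Fp$ that ramify at exactly one prime $\q_\al$ outside $S$, this prime being inert in $F^{\cyc}$. We say that a strongly admissible extension $F_\infty/F_m$ is \textit{attached to $\al$} if
\begin{enumerate}
\item[(1)] it is unramified outside $S'=S\cup\{\q_\al\}$, and $\al$ factors through $G$;
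\item[(2)] $\al|_H$ factors through a uniform quotient of $H$, which is abelian if $p=3$.
\end{enumerate}
Such an extension has dimension at least $2$. Condition (2) is automatic if $H$ is abelian, or if $H$ is uniform and $p\geq5$.

Some of our statements need a local condition, which at the primes away from $p$ is weaker than condition (d) of \cite[Theorem 3.5]{LS}.

\medskip\noindent\textbf{Condition (D).} \textit{For each finite prime $v\in S'$ not above $p$, either the decomposition group of $G$ at $v$ has dimension $2$, or $J^1_v(N_0/F^{\cyc})=0$ for every composition factor $N_0$ of $A[\pi]$.}

\begin{thm}\label{main}
Assume Hypothesis \textup{(A)}. There are a constant $C$ and subsets $\cG_m\subseteq\cX_m$, depending only on $F$, $S$ and $(A/A^-)[\pi]$, such that the complement of $\cG_m$ in $\cX_m$ has upper density at most $Cp^{-p^m/C}$, and such that the following hold for every $\al\in\cG_m$ and every $F_\infty$ attached to $\al$.
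\begin{enumerate}
\item[$(a)$] The module $Y((A/A^-)/F_\infty)$ is finitely generated and torsion over $\Op\ps{H}$, with trivial $\mu_{\Op\ps{H}}$-invariant.
\item[$(b)$] If $A^-$ is finite, then $Y(A/F_\infty)$ is a pseudo-null $\Op\ps{G}$-module.
\item[$(c)$] The decomposition groups of $G$ above $p$ have dimension at least $2$. If Condition \textup{(D)} holds, the map $Y(A/F_\infty)\to Y(A^-/F_\infty)$ has negligible kernel and cokernel.
\end{enumerate}
\end{thm}

\begin{remark}
If $A[\pi]^-=0$, then $A^-=0$ and $\cG_m$ depends only on the residual representation. So (a) holds at once for all $B$ unramified outside $S$ with $B[\pi]\cong A[\pi]$. Unlike in \cite[Theorems 3.5 and 3.7]{LS}, pseudo-nullity is not assumed for any of them.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Section \ref{primes} to $N=(A/A^-)[\pi]\oplus\Fp$. After enlarging $C$, we may assume that $m\geq m_0$. The number of finite primes of $F^{\cyc}$ above $S'$ is independent of $m$ and $\al$, because $\q_\al$ is inert. By \eqref{long}, Hypothesis (A) and left exactness, there is an integer $d\geq1$, also independent of $m$ and $\al$, with
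\[
\dim_{\Fp}H^1_p(F^{\cyc},N)\leq d.
\]
Let $\gamma$ generate $\Ga=\Gal(F^{\cyc}/F_m)$, and let $M$ be the submodule of $C(\Ga,N)$ killed by the translation operator $(\gamma-1)^{3d}$. It is of type $N$, of dimension $3d\dim N$, and independent of $\al$. Let $\cG_m$ consist of the $\al\in\cX_m$ which satisfy both conclusions of Proposition \ref{second order} for this $M$. That proposition and Lemma \ref{count} give the density estimate.

Let $\al\in\cG_m$, let $\cL$ be the extension of $F^{\cyc}$ cut out by $\al$, and put $W=H^1_p(\cL,N)$. We have $\Gal(\cL/F_m)=\Ga\times\Z/p$. For a suitable generator $\sigma$ of the second factor and $t=\sigma-1$, the submodule of $C(\Ga\times\Z/p,N)$ killed by $(\gamma-1)^{3d}$ and $t^3$ is isomorphic to $M_3$.

By \eqref{descent} we have $\dim W[t]\leq d$. Hence $\dim W[t^3]\leq3d$, and $(\gamma-1)^{3d}$ kills $W[t^3]$. By left exactness,
\[
W[t^3]=H^1_p(M_3).
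\]
Multiplication by $t^2$ on $M_3$ factors through $M_3/t=M$. So Proposition \ref{second order}(b) shows that $W[t^3]=W[t^2]$. As $t$ is nilpotent, $t^2W=0$.

Now let $F_\infty$ be attached to $\al$. For a subquotient $B$ of $A$, put
\[
Z(B)=H^1_p(F_\infty,B)^\vee.
\]
The group $H^1_p(F^{\cyc},B[\pi])$ is finite by Hypothesis (A). So $Z(B)$ is finitely generated over $\Op\ps{H}$, by \eqref{descent} and Nakayama's lemma. For $B=A/A^-$, the coinvariants of $Z(B)/\pi$ under $\Gal(F_\infty/\cL)$ are dual to a direct summand of $W$. By Lemma \ref{first layer}, $Z(B)/\pi$ is torsion over $k\ps{H}$. Thus $Z(A/A^-)$ is negligible. Since $Y(B/F_\infty)$ is a subquotient of $Z(B)$, this proves (a).

There is an exact sequence
\begin{equation}\label{Z}
Z(A/A^-)\lra Z(A)\lra Z(A^-)\lra0.
\end{equation}
If $A^-$ is finite, then a power of $\pi$ kills $Z(A^-)$. So $Z(A)$ is torsion over $\Op\ps{H}$, and (b) follows.

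The field $F_m(M)$ contains $F_{m+1}$. By Proposition \ref{second order}(a), no prime above $p$ splits in $\cL/F^{\cyc}$. As $H$ is torsion-free, its decomposition groups above $p$ are infinite. This gives the first assertion of (c). It also shows, by \cite[Lemma 2.4]{LS}, that $J^0_v(B/F_\infty)^\vee$ is negligible for $v|p$.

Assume (D), and let $v\nmid p$ be a finite prime in $S'$. If the decomposition group at $v$ has dimension $2$, the absolute Galois groups of the localizations of $F_\infty$ above $v$ have order prime to $p$. Otherwise these localizations are those of $F^{\cyc}$. In both cases $J^1_v(B/F_\infty)=0$. By \eqref{long},
\begin{equation}\label{YZ}
Y(B/F_\infty)\text{ is a submodule of }Z(B)\text{ with negligible quotient.}
\end{equation}
Together with \eqref{Z}, this proves (c).
\end{proof}

\begin{cor}\label{abelian}
Let $\mathcal A$ be an abelian variety over $F$ with good reduction outside $S$, such that $A=\mathcal A[p^\infty]$ satisfies Hypothesis \textup{(A)}. Then $Y(A/F_\infty)$ is pseudo-null for every $\al\in\cG_m$ and every $F_\infty$ attached to $\al$.
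\end{cor}

\begin{proof}
We must show that $A^-$ is finite. If it is not, then $F$ is totally real, and $V_p\mathcal A$ has a nonzero subrepresentation on which a complex conjugation $c$ acts as $-1$. By Faltings' theorems \cite{Fa}, this is the image of an idempotent $e\in\mathrm{End}_F(\mathcal A)\otimes\Qp$. Then $\mathrm{tr}(ce)\neq0$. But $\mathrm{tr}(c\varphi)=0$ for every $\varphi\in\mathrm{End}_F(\mathcal A)$, because $\varphi$ preserves the two Hodge summands of $H_1(\mathcal A(\mathbb C),\mathbb C)$ and $c$ exchanges them. This is a contradiction.
\end{proof}

Over a totally real field, the genericity condition can be put on the prime alone.

\begin{cor}\label{every}
Assume Hypothesis \textup{(A)}. Suppose that $F$ is totally real and that $R(\mu_p/F^{\cyc})$ is finite. Among the primes $\q$ which occur as some $\q_\al$, all but a set of relative upper density $O(p^{-p^m/C})$ have the following property: every $\al\in\cX_m$ with $\q_\al=\q$ lies in $\cG_m$.
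\end{cor}

\begin{proof}
As in Lemma \ref{bounds}, $H^2(G_S(F_m),\Fp)$ is bounded. Since $F_m$ is totally real, the Euler characteristic of $\Fp$ is zero, so $H^1(G_S(F_m),\Fp)$ is bounded too. Each prime which occurs does so for exactly $(p-1)|H^1(G_S(F_m),\Fp)|$ characters.
\end{proof}

\begin{remark}
Attached extensions are plentiful. Suppose that $\mu_p\subseteq F$. If $\al$ is the Kummer character of an $S'$-unit $a$, then $F^{\cyc}(a^{1/p^\infty})$ is attached to $\al$. Let $h_m$ be the $p$-part of the class number of $F_m$. Using the primes which split in the Hilbert $p$-class field, one sees that these $\al$ have lower density at least $(1-1/p)h_m^{-2}$. Hypothesis (A) gives $h_m=p^{O(m)}$, so the proportion of them outside $\cG_m$ tends to zero.

For any $F$, the compositum of an attached extension with a strongly admissible extension of $F_m$ unramified outside $S'$ is again attached. For example, one may adjoin $\mathcal A[p^\infty]$ when $\mathcal A[p]$ is rational over $F$.
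\end{remark}

\section{Galois groups and fine Selmer groups over CM extensions}\label{compare}

In this section $F$ is totally real. Let $S'\supseteq S$ be any finite set of primes of $F_m$ which contains a finite prime not above $p$. Let $N$ be a simple $k[G_S(F)]$-module with $N=N^-$ and $R(N/F^{\cyc})$ finite. Put
\begin{equation}\label{r}
\begin{split}
r(N)={}&\dim_kR(N/F^{\cyc})-\dim_kH^0(F^{\cyc},N^*)\\
&+\sum_{w|p}\dim_kH^0(F^{\cyc}_w,N)+\sum_{w\nmid p}\dim_kH^1(F^{\cyc}_w,N),
\end{split}
\end{equation}
where $w$ runs over the finite primes of $F^{\cyc}$ above $S'$. For a finite module whose composition factors are of this kind, define $r$ by adding over the factors.

\begin{thm}\label{formula}
Assume Hypothesis \textup{(A)}. Let $\al\in\cG_m$, and let $F_\infty$ be attached to $\al$ and satisfy Condition \textup{(D)}. Then, with $S'=S\cup\{\q_\al\}$,
\[
\mu_{\Op\ps{H}}\big(Y(A/F_\infty)/\pi^i\big)=r(A^-[\pi^i])\qquad\text{for all }i\geq1.
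\]
\end{thm}

By \eqref{mu}, this determines the elementary representation of $Y(A/F_\infty)(\pi)$. It also shows that the $\Op\ps{H}$-rank is $r(A_1[\pi])$, where $A_1$ is the maximal divisible submodule of $A^-$. The theorem follows from Theorem \ref{main}(c) and the next proposition, applied to $A^-$. The proposition needs no genericity.

\begin{prop}\label{kida}
Let $B=B^-$ satisfy Hypothesis \textup{(A)}. Let $F_\infty/F_m$ be strongly admissible and unramified outside $S'$. Suppose that its decomposition groups above $p$ have dimension at least $2$, and that Condition \textup{(D)} holds for $B$. Then $\mu_{\Op\ps{H}}(Y(B/F_\infty)/\pi^i)=r(B[\pi^i])$ for all $i\geq1$.
\end{prop}

\begin{proof}
Let $N$ be a composition factor of $B[\pi]$. We first show that
\begin{equation}\label{base}
H^2_p(F^{\cyc},N)=0,\qquad\dim_kH^1_p(F^{\cyc},N)=r(N).
\end{equation}
As in Lemma \ref{bounds}, $H^2(G_{S'}(F_n),N^*)$ is bounded in $n$. Complex conjugations act trivially on $N^*$, so its Euler characteristic is zero. Hence $H^1(G_{S'}(F_n),N^*)$ is bounded, and $H^1(G_{S'}(F^{\cyc}),N^*)$ is finite. The norm maps on this finite group are eventually zero. The inflation--restriction sequence therefore gives
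\[
\varprojlim_nH^1(G_{S'}(F_n),N^*)=H^0(F^{\cyc},N^*)=:V.
\]
The local groups $H^2$ vanish over $F^{\cyc}$, so the Poitou--Tate sequence becomes
\begin{multline*}
0\to R(N/F^{\cyc})\to H^1(G_{S'}(F^{\cyc}),N)\to\bigoplus_wH^1(F^{\cyc}_w,N)\\
\to V^\vee\to H^2(G_{S'}(F^{\cyc}),N)\to0.
\end{multline*}
For $w\nmid p$, the map $H^1(F^{\cyc}_w,N)\to V^\vee$ is dual to the inclusion $V\subseteq H^0(F^{\cyc}_w,N^*)$, so it is surjective. Consequently $H^2(G_{S'}(F^{\cyc}),N)=0$, and localization at the primes above $p$ is surjective. The kernel of that localization has dimension
\[
\dim_kR(N/F^{\cyc})+\sum_{w\nmid p}\dim_kH^1(F^{\cyc}_w,N)-\dim_kV.
\]
Since $H^0(F^{\cyc},N)=0$, the sequence \eqref{long} gives \eqref{base}.

Let $B'$ be a finite subquotient of $B$, and let $U$ be an open subgroup of $H$ which is normal in $G$. As $H/U$ is a $p$-group, $C(G/U,B')$ has a filtration whose graded pieces are the modules $C(G/H,N)$, taken $[H:U]$ times for each composition factor $N$ of $B'$. By \eqref{base}, $H^2_p(F_\infty^U,B')=0$, and $H^1_p(F_\infty^U,B')$ has length $[H:U]\,r(B')$.

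Passing to the limit, we see that the functor $Z(\,\cdot\,)=H^1_p(F_\infty,\,\cdot\,)^\vee$ is exact on such modules. By Nakayama's lemma there is a surjection $k\ps{H}^{r(N)}\to Z(N)$. It is bijective on $U$-coinvariants for every $U$, so it is an isomorphism. Hence $\mu_{\Op\ps{H}}(Z(B'))=r(B')$. Finally, $Z(B)/\pi^i=Z(B[\pi^i])$ by \eqref{descent}, and \eqref{YZ} holds under the present hypotheses with the same proof.
\end{proof}

We now take $F=\Q$, and construct attached extensions by Kummer theory.

\begin{lem}\label{kummer}
Let $\mathcal Q$ be a finite nonempty set of primes of $\Q_m$ whose norms are $1$ modulo $p$. There is a strongly admissible extension $F_\infty/\Q_m$ with $H\cong\Zp$ which is unramified outside $\mathcal Q$ and $p$, and such that $G$ has a character of order $p$ ramified at every prime of $\mathcal Q$.
\end{lem}

\begin{proof}
The primes of $\mathcal Q$ split completely in $L'=\Q(\mu_{p^{m+1}})$. Regard $\omega$ as a $\Zp^\times$-valued character of $\Gal(L'/\Q_m)$. The $\omega$-eigenspace of the $p$-class group of $L'$ is trivial, by \cite[Propositions 6.16 and 13.22]{Wa} and Nakayama's lemma. So the $\omega$-eigenspace of the $p$-completed group of $\mathcal Q$-units of $L'$ contains an element whose valuation at every prime above $\mathcal Q$ lies in $\Zp^\times$.

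Let $\kappa$ be the cyclotomic character multiplied by $\omega^{-1}$. The Kummer class of our element descends to a cocycle $c:\Gal(\bar\Q/\Q_m)\to\Zp(\kappa)$. Let $F_\infty$ be the field cut out by the homomorphism $(c,\kappa)$ to $\Zp\rtimes(1+p\Zp)$. The required character is $c$ modulo $p$.
\end{proof}

\begin{thm}\label{CM}
Let $E$ be an elliptic curve over $\Q$, let $K$ be an imaginary quadratic field, and let $E^K$ be the corresponding twist. Suppose that $E[p]$ is reducible, or that Conjecture A holds for $E$ and $E^K$ over $\Q$. \textup{(}By \cite[Theorem 1.3]{GZ}, the latter is true for all but finitely many $p$.\textup{)} Let $n\geq1$. For every large $m$, there are infinitely many strongly admissible CM extensions $K_\infty$ of $K\Q_m$ of dimension $2$ such that
\[
\rank_{\Zp\ps{H}}X(K_\infty)\geq n\qquad\text{and}\qquad Y(E[p^\infty]/K_\infty)\text{ is pseudo-null.}
\]
If $E[p]$ is irreducible, the second module also has trivial $\mu_{\Zp\ps{H}}$-invariant.
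\end{thm}

\begin{proof}
Choose distinct primes $\ell_0,\dots,\ell_n\equiv1\pmod p$ which split in $K$. Let $S$ consist of these, of $p$ and $\infty$, of the primes ramified in $K$ and of the bad primes of $E$. The module $A=E[p^\infty]\oplus E^K[p^\infty]$ satisfies Hypothesis (A), and $R(\mu_p/\Q^{\cyc})$ is finite by \cite{FW}. For large $m$, infinitely many primes $\q$ have the property in Corollary \ref{every}.

Apply Lemma \ref{kummer} to the set $\mathcal Q$ consisting of such a $\q$ and the primes above the $\ell_i$. The resulting $F_\infty$ is totally real, and is attached to a character in $\cG_m$. Put $K_\infty=KF_\infty$. Different primes $\q$ give different fields. We have $Y(E[p^\infty]/K_\infty)=Y(A/F_\infty)$, which is pseudo-null by Corollary \ref{abelian}. If $E[p]$ is irreducible, then $A^-=0$ and Theorem \ref{main}(a) applies.

Let $\chi$ be the quadratic character of $K$, and let $B=(\Qp/\Zp)(\chi)$. Then $Y(B/F_\infty)$ is a direct summand of $X(K_\infty)$. Apply Proposition \ref{kida} to $B$, with $S'$ consisting only of $\mathcal Q$ and the primes above $p$, $\infty$ and the discriminant of $K$. The condition above $p$ holds by Theorem \ref{main}(c). Condition (D) holds because the primes of $\mathcal Q$ ramify in $F_\infty$, while $\Fp(\chi)$ has no local cohomology at a prime $w\nmid p$ where $\chi$ ramifies. Each prime above an $\ell_i$ contributes $1$ to \eqref{r}. So $Y(B/F_\infty)$ has rank $r(\Fp(\chi))\geq(n+1)-1$.
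\end{proof}

\section{Some examples}\label{remarks}

Let $E$ be an elliptic curve over $\Q$ and let $A=E[p^\infty]$. Then $A^-$ is finite, and it lies in the $(-1)$-eigenspace $\Qp/\Zp$ of a complex conjugation. So it is the kernel of the largest cyclic $p$-power isogeny of $E$ with odd character. In the setting of Theorem \ref{formula}, this isogeny accounts for the whole elementary representation of the $p$-primary submodule. We make this explicit in the first case, using the labels of \cite{Cr}.

\begin{prop}\label{eleven}
Let $p=5$, and let $E_0$, $E_1$, $E_2$ be the curves \textup{11a3}, \textup{11a1}, \textup{11a2}. Let $n\geq1$. For every large $m$, there are infinitely many strongly admissible extensions $F_\infty/\Q_m$ of dimension $2$ with the following property. For some $r\geq n$ and for $j=0,1,2$, the module $Y(E_j[5^\infty]/F_\infty)$ is pseudo-null, and its $5$-primary submodule has elementary representation
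\[
\big(\Z_5\ps{H}/5^j\big)^r.
\]
\end{prop}

\begin{proof}
Let $S$ consist of $5$, $11$, $\infty$ and $n$ further primes congruent to $1$ modulo $5$. The composition factors of $E_j[5]$ are $\Z/5$ and $\mu_5$, so Hypothesis (A) holds. Choose $\q$ with the property in Corollary \ref{every} for all three curves. Apply Lemma \ref{kummer} to the set $\mathcal Q$ of finite primes of $S\cup\{\q\}$ not above $5$. They all ramify in $F_\infty$, so Condition (D) holds.

The isogeny class is the chain $E_2\to E_1\to E_0$, in which both maps have kernel $\mu_5$. Hence $E_j[5^\infty]^-$ is cyclic of order $5^j$, with all composition factors $\mu_5$. Since $5$ is regular, $R(\mu_5/\Q^{\cyc})=0$, and $\mu_5$ has no invariants at the prime of $\Q^{\cyc}$ above $5$. By \eqref{r}, the number $r=r(\mu_5)$ is one less than the number of primes of $\Q^{\cyc}$ above $\mathcal Q$, so $r\geq n$. Theorem \ref{formula} gives
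\[
\mu_{\Z_5\ps{H}}\big(Y(E_j[5^\infty]/F_\infty)/5^i\big)=r\min(i,j),
\]
and the proposition follows from \eqref{mu}.
\end{proof}

Thus both of the cases distinguished in \cite[Theorems 3.5 and 3.7]{LS}, trivial and nontrivial $\mu_{\Op\ps{H}}$-invariant, occur for elliptic curves. They occur within one isogeny class and over the same extension.

\end{document}
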